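# Beyond 4/5: Information Acquisition and Exploitation with Simultaneous Transmissions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sender may pay to learn the states of its channels, and may transmit in a channel whether or not it has probed it. For one transmission per slot, Guha, Munagala and Sarkar obtained 4/5 of the optimal gain for a saturated sender and essentially 2/3 for an unsaturated one. We let the sender transmit in any independent set of an arbitrary matroid, where the best published factor is $1-1/e$. We give a polynomial time policy that attains $4/5+\delta$ of the optimal gain on every matroid, for a small absolute constant $\delta>0$. No policy that fixes its backup channels in advance has such a guarantee, and it cannot be proved by comparison with the standard Whittle upper bound. The result allows negative rewards and therefore extends to the unsaturated sender. For an unsaturated sender limited to $k$ transmissions per slot, including $k=1$, we also obtain a polynomial time approximation scheme.

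## 1 Introduction

A wireless device with several radios can use several channels in the same slot, though not in every combination. Each radio may tune to only part of the spectrum, or each band may have a quota. In both cases the feasible sets of channels form a matroid. The state of a channel is learned by a costly probe, so the device must decide which channels to probe, in what order, and which to use unprobed as *backups*.

Guha, Munagala and Sarkar [9] studied this trade-off for one transmission per slot. Their main theorem gives 4/5 of the optimal gain with a *committed* policy, one that names its backup in advance and never probes it. We improve the factor and remove the restriction to one transmission.

**Technical Hurdles and Contributions:** There are two barriers at 4/5, both shown in Example 4.1. Committed policies may attain only 4/5 of the optimum, and the optimum may attain only 4/5 of the usual upper bound. We therefore need both a new policy and a new upper bound.

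Our policy starts with a set of backups and repeatedly tries to exchange one of them for a probed channel. The released backup can then be probed profitably. The policy runs three interleaved copies of this process, one real and two simulated. If many exchanges occur, it gains. If few occur, the matroid is close to a partition matroid, and a rank argument comparing the three copies shows that the optimal policy cannot profit much from such exchanges either.

**Summary of Contributions:**

1. For a saturated sender, any matroid and any real rewards, we attain $4/5+\delta$ of the optimal gain in polynomial time (Section 4). The constant $\delta$ is very small, and we do not optimize it.
2. For an unsaturated sender, we attain the same factor on every matroid, and $1-\epsilon$ under a cardinality constraint, up to an arbitrarily small additive loss (Section 5).

## 2 Related Literature

The saturated problem is also known as Pandora's problem with nonobligatory inspection. Weitzman [15] solved the version without backups. Kleinberg, Waggoner and Weyl [10] analyzed his policy through capped rewards, and Singla [14] extended it to matroids. Doval [7] studied the version with backups and introduced the second index that we call the floor.

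For one transmission, the problem is NP-hard [8], and approximation schemes were given by Fu, Li and Liu [8] and by Beyhaghi and Cai [1]. Beyhaghi, Han and Luqman [2] recently gave a scheme for at most $k$ transmissions. Our saturated result is thus of interest for matroids other than the uniform ones.

For general matroids, Bowers, Lindgren and Waggoner [4] obtained essentially $1/2$, and Chawla, Christou, Harlev and Scully [6] obtained about $0.58$. The best published factor is $1-1/e$, from the work of Beyhaghi and Kleinberg [3] and of Chawla, Christou and Dang [5]. We know of no earlier improvement to the unsaturated bound of [9].

Several of our tools are borrowed. The upper bound in Lemma 3.1 is a form of Whittle's bound [16, 13, 6]. Randomizing the commitment of each channel is the local hedging of Scully and Doval [13], and balancing its two losses follows [9]. Thresholds based on an independent sample are familiar from prophet inequalities [11]. Using the queue length as a price is standard in network control [12].

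## 3 System Model and Problem Definition

The channels form a set $N$ of size $n$. Channel $i$ has a probing cost $c_i\ge0$ and a reward $X_i$ with mean $\mu_i$. Rewards are independent across channels and slots. Their distributions have finite support and are given explicitly by rational numbers. In [9] a reward is a success probability, but until Section 5 we allow any sign. A matroid on $N$, without loops, is given by an independence oracle. We write $z(S)=\sum_{i\in S}z_i$.

**Definition 3.1.** A **policy** adaptively probes a set $P$ and then selects an independent set $S$. Its **gain** is $\mathbb E[X(S)-c(P)]$. The channels of $S\setminus P$ are **backups**. The policy is **committed** if it first chooses a set $T$, never probes $T$, and takes backups only from $T$.

**Problem 1 (Saturated sender).** Maximize the gain. Let OPT be a deterministic optimal policy and $G_{\rm Opt}$ its gain.

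For the unsaturated sender, $X_i\in[0,1]$ and each selected channel carries one packet from a queue. The number of arrivals in a slot is a function of a finite irreducible Markov chain, independent of the rewards. Its stationary mean $\lambda$ is less than the rank $k$ of the matroid. A policy is **stable** if its expected queue length stays bounded.

**Problem 2 (Unsaturated sender).** Maximize the long-run average expected gain over stable policies. Let $G_U$ be the supremum.

**Matroid Notation:** Let $f(z)$ be the maximum of $z(S)$ over independent sets $S$. We write $f(z_S,z'_T)$ for its value at the vector that equals $z$ on $S$, $z'$ on $T$, and zero elsewhere. Let $\theta_i(z)$ be the largest $y>0$ with $i\in\operatorname{span}\{e\ne i:z_e\ge y\}$, or zero if there is none. The greedy algorithm gives

$$f(z)=\int_0^\infty \operatorname{rk}\{e:z_e\ge y\}\,dy,\tag{1}$$

$$f(z)=f(z_{N-i})+(z_i-\theta_i(z))^+.\tag{2}$$

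The threshold $\theta_i(z)$ is nondecreasing in $z$ and does not depend on $z_i$. Hence $f$ has *diminishing returns*: raising a coordinate gains no more when the other coordinates are larger.

**Definition 3.2.** Let $\sigma_i$ be the least solution of $\mathbb E(X_i-\sigma)^+=c_i$. Put

$$\kappa_i=(\min(X_i,\sigma_i))^+,\qquad t_i(y)=\mathbb E(\kappa_i-y)^+,\qquad s_i=t_i(0).$$

The **floor** $a_i$ is the least $a\ge0$ with $a+t_i(a)\ge\mu_i$, and $W_i=\max(\kappa_i,a_i)$.

Thus $\mathbb EW_i=\max(\mu_i,s_i)$. If $a_i>0$, then $s_i<\mu_i$ and $a_i+t_i(a_i)=\mu_i$. The following lemma is known [10, 14, 6].

**Lemma 3.1.**

*(a) The gain of any policy is at most $\mathbb E[\kappa(S\cap P)+\mu(S\setminus P)]$. The bound remains valid if any of the $\mu_i$ are replaced by $W_i$. In particular, $G_{\rm Opt}\le\mathbb Ef(W)$.*

*(b) For each $T\subseteq N$, a polynomial time policy* COMMIT$(T)$ *has gain $\mathbb Ef(\mu_T,\kappa_{N\setminus T})$. This is the maximum among policies committed to $T$.*

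*Proof.* We have $\mathbf 1_{i\in S\cap P}X_i\le\mathbf 1_{i\in S\cap P}\kappa_i+\mathbf 1_{i\in P}(X_i-\sigma_i)^+$. Each of the events $i\in P$ and $i\in S\setminus P$ is independent of $X_i$. Taking expectations proves (a).

For (b), give $i$ the key $\mu_i$ if $i\in T$ and $\sigma_i$ otherwise. Repeatedly take an undecided channel of largest key, as long as that key is positive. Discard it if the selected channels span it. Otherwise select it if it is in $T$ or has been probed. In the remaining case probe it, select it if $X_i\ge\sigma_i$, and otherwise lower its key to $X_i$.

This runs the greedy algorithm on $(\mu_T,\kappa_{N\setminus T})$. Every probed channel with $X_i>\sigma_i$ is selected, so the first bound in (a) holds with equality. Maximality follows from (a). □

## 4 The Saturated Sender Problem

We first exhibit the two barriers. The first instance is of the kind used in [3].

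**Example 4.1.** *Let the rank be one and let $h$ be large. Channel 1 costs $1/2$ and has reward $h$ with probability $1/h$, and zero otherwise. Channel 2 is free and has reward 0 or 1 with equal probability. By Lemma 3.1, committed policies gain at most 1. Now probe channel 2, use channel 1 as a backup on seeing 0, and probe channel 1 on seeing 1. This gains $5/4-1/(2h)$.*

*Next replace channel 2 by $m$ channels, each with reward $h$ with probability $p$ and zero otherwise, and with cost $p(h-1)$, where $(1-p)^m=1/2$. With two states some committed policy is optimal [9, Theorem 4.3], so $G_{\rm Opt}\le1+ph$. This tends to 1 as $m\to\infty$. However, $a_1\ge1/2$ gives $\mathbb Ef(W)\ge5/4-3/(4h)$.*

### 4.1 The Roadmap and the Main Results

**Theorem 4.1.** *There is an absolute constant $\delta>0$ and a randomized polynomial time policy whose gain is at least $(4/5+\delta)G_{\rm Opt}$, for every matroid and all costs and reward distributions.*

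Throughout this section $\epsilon$ is a sufficiently small absolute constant and $\rho=1+\epsilon$. Constants hidden by $O(\cdot)$ depend neither on $\epsilon$ nor on the instance.

**Definition 4.1.** A **reserve** of $N'\subseteq N$ is an independent subset of $\{i\in N':a_i>0\}$ of maximum $a$-weight. Let $I$ be a reserve of $N$, let $R=N\setminus I$, and let $J$ be a reserve of $R$. When $a_i>0$, put

$$d_i=\mu_i-s_i,\qquad b_i=t_i(\mu_i),\qquad \ell_i=\frac{d_ib_i}{d_i+b_i}.$$

For a reserve $L$, the random set $\operatorname{hedge}(L)$ contains each $i\in L$ independently with probability $d_i/(d_i+b_i)$.

Section 4.3 defines an adaptive policy EXCHANGE and a random set $T^*\subseteq I$. Let $C$ be the largest expected gain of COMMIT$(T)$ over the six choices

$$T=I,\quad \operatorname{hedge}(I),\quad \emptyset,\quad J,\quad \operatorname{hedge}(J),\quad T^*.$$

Section 4.2 shows that

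$$G_{\rm Opt}\le C+\ell(I),\qquad 4\ell(I)\le\mu(I)\le C.\tag{3}$$

So these six policies already beat 4/5 unless $C$ is close to $4\ell(I)$. If $I=\emptyset$, then COMMIT$(\emptyset)$ is optimal. We therefore assume $I\neq\emptyset$ and scale rewards and costs so that $\mu(I)=1$. Call the instance **critical** if $C\le4(1+2\epsilon^4)\ell(I)$.

**Theorem 4.2 (Exchange Theorem).** *On a critical instance,* EXCHANGE *gains at least $1-2\epsilon^3$. If it gains at most $1+\epsilon^3$, then $G_{\rm Opt}\le5/4-\epsilon^2$.*

We prove this in Sections 4.3–4.5 and deduce Theorem 4.1 in Section 4.6.

### 4.2 Committed Policies and Critical Instances

**Lemma 4.3.** *Let $L$ be a reserve of $N'$.*

*(a) If $z\ge a$ on $L$, then raising $z_j$ to $\max(z_j,a_j)$, for any $j\in N'\setminus L$, does not change $f(z)$.*

*(b) For $T=\operatorname{hedge}(L)$, we have $\mathbb Ef(\mu_T,\kappa_{N'\setminus T})\ge\mathbb Ef(W_{N'})-\ell(L)$.*

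*Proof.* If $a_j>0$, then $\{i\in L:a_i\ge a_j\}$ spans $j$. So (a) follows from (1).

By (a), $f(W_{N'})=f(W_L,\kappa_{N'\setminus L})$. Replace the entries $W_i$, $i\in L$, one at a time, by $\mu_i$ if $i\in T$ and by $\kappa_i$ otherwise. Condition on the other entries, and let $\theta$ be the threshold of $i$.

If $\theta\le a_i$, then by (2) using $\mu_i$ loses nothing in expectation, and using $\kappa_i$ loses $\mu_i-\theta-t_i(\theta)\le d_i$. If $\theta>a_i$, using $\kappa_i$ loses nothing, and using $\mu_i$ loses $t_i(\theta)-(\mu_i-\theta)^+\le b_i$. In both cases the expected loss is at most $\ell_i$. □

When $a_i>0$, put $m_i=\mathbb E\min(\kappa_i,\mu_i)=s_i-b_i$. Then $d_i+b_i=\mu_i-m_i$. For $\Lambda\ge1$ we have

$$4\ell_i\le\mu_i-m_i-\frac{(d_i-b_i)^2}{\mu_i},\qquad s_i-t_i(\Lambda\mu_i)=\mathbb E\min(\kappa_i,\Lambda\mu_i)\le\Lambda m_i.\tag{4}$$

Lemmas 3.1 and 4.3, together with (4), prove (3).

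The next lemma says that rare large rewards on an independent set add almost fully to any other rewards.

**Lemma 4.4.** *Let $L$ be independent with $a_i>0$ on $L$, let $z\ge0$ be a fixed vector vanishing on $L$, and let $\Lambda\ge1$. Then*

$$\mathbb Ef(z+\kappa_L)\ge(1-1/\Lambda)f(z)+\sum_{i\in L}t_i(\Lambda\mu_i).$$

*Proof.* Fix $y>0$. Put $F=\{e:z_e\ge y\}$ and $L_y=\{i\in L:\Lambda\mu_i\le y\}$. Deleting at most $\operatorname{rk}F$ elements makes $L_y$ independent in the contraction by $F$. Each $i\in L_y$ has $\Pr[\kappa_i\ge y]\le s_i/y\le1/\Lambda$. So the expected rank at level $y$ is at least $(1-1/\Lambda)\operatorname{rk}F+\sum_{i\in L_y}\Pr[\kappa_i\ge y]$. Integrate over $y$. □

Call $i\in I$ **irregular** if $t_i(\mu_i/\epsilon)<\mu_i/4$, and **regular** otherwise.

**Lemma 4.5.** *A critical instance has the following properties.*

*(a) $\mathbb Ef(\mu_I,\kappa_R)\le C\le1+2\epsilon^4$.*

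*(b) $\sum_{i\in I}\max_{0\le y\le\mu_i/\epsilon^2}|t_i(y)-\mu_i/2|=O(\epsilon^2)$. Hence $\sum_{i\in I}|a_i-\mu_i/2|=O(\epsilon^2)$, and the irregular channels have total mean $O(\epsilon^2)$.*

*(c) Each of $\mathbb Ef(\kappa_R)$, $\mu(J)$ and $\mathbb Ef(W_R)-\ell(J)$ is at most $1/2+O(\epsilon^2)$.*

*(d) $\ell(J)\le\frac18-\frac1{1040}+O(\epsilon^2)$.*

*Proof.* Criticality and (3) give (a), and also $4\ell(I)\ge1-2\epsilon^4$. By (4) and Cauchy–Schwarz, $m(I)\le2\epsilon^4$ and $\sum_{i\in I}|d_i-b_i|\le2\epsilon^2$. Since $d_i-b_i=\mu_i-2s_i+m_i$, we get $\sum_{i\in I}|s_i-\mu_i/2|=O(\epsilon^2)$. The second part of (4), with $\Lambda=\epsilon^{-2}$, now gives (b). For the floors, use $a_i=\mu_i-t_i(a_i)\le\mu_i$.

For (c), let $T$ be $\emptyset$, $J$ or $\operatorname{hedge}(J)$, and put $z=(\mu_T,\kappa_{R\setminus T})$. Lemma 4.4 with $L=I$ and $\Lambda=\epsilon^{-2}$ gives

$$C\ge(1-\epsilon^2)\mathbb Ef(z)+1/2-O(\epsilon^2).$$

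So $\mathbb Ef(z)\le1/2+O(\epsilon^2)$. This gives the three bounds, the last by Lemma 4.3(b).

For (d), Lemma 4.4 with $L=J$, $z=\mu_I$ and $\Lambda=16$ gives $\sum_{j\in J}t_j(16\mu_j)\le1/16+2\epsilon^4$. By (4),

$$64\ell_j\le16\mu_j-16m_j,\qquad \ell_j\le s_j\le16m_j+t_j(16\mu_j).$$

Adding these and summing over $J$ gives $65\ell(J)\le8+1/16+O(\epsilon^2)$. □

### 4.3 The Policy EXCHANGE: Algorithm and Intuition

On a critical instance, a typical $i\in I$ is worth $\mu_i$ as a backup. If probed, it is worth about $\mu_i/2$, which comes from rare large rewards. Suppose we find a replacement for $i$ worth nearly $\mu_i$. We can then probe $i$ and hope to gain a further $\mu_i/2$. This works only if a large reward of $i$ can displace something cheap. The process below tests that condition.

Put $I(y)=\{i\in I:\mu_i\ge y\}$. The process **marks** channels at various heights, and $Z(y)$ denotes the set marked at height at least $y$. Let $\tilde\kappa_I$ be an independent copy of $\kappa_I$. The process never observes it, and uses it only as a random variable inside expectations.

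> **EXCHANGE PROCESS**
>
> **(Initialization:)** Sample an independent copy $\kappa'_R$ of $\kappa_R$, and put $\omega=(\rho\mu_I,\kappa'_R)$. Let $B_0$ be an independent set of maximum $\omega$-weight with no element of weight zero. The members of $B_0\cap R$ are **ghosts**. Mark each ghost and each irregular $e\in B_0$ at height $\omega_e$.
>
> For each copy $w=1,2,3$, set $B^w=B_0$. Let $v^w$ equal $\omega/\rho$ on $B_0$ and zero elsewhere.
>
> Give each $j\in R$ the **level** $y_j=\max(\omega_j,\theta_j(\omega))$. Say that $j$ **succeeds** if $\kappa_j>y_j/\rho^2$.
>
> **(Main loop:)** Examine the $j\in R\setminus B_0$ with $y_j>0$ in nonincreasing order of level. Write $y=y_j$ and $D=Z(y)\cup I(\rho y)$.
>
> 1. If $j\in\operatorname{span}D$, or $j$ succeeds with probability zero, skip $j$.
> 2. For each $w$, choose a **partner** $i^w\ne j$ in the circuit of $B^w+j$ with $i^w\notin\operatorname{span}D$. Let $H_j^w$ be the threshold $\theta_{i^w}$ of the vector obtained from $v^w$ by setting coordinate $j$ to $X_j$.
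> 3. Estimate each $g^w=\mathbb E[t_{i^w}(H_j^w)\mid j\text{ succeeds}]$ to within $\epsilon y$. The expectation is over $X_j$ and $\tilde\kappa$.
> 4. If all three estimates are below $8\epsilon y$, declare $j$ **stuck**.
> 5. Otherwise, take the first $w$ whose estimate is at least $8\epsilon y$, and probe $j$ for copy $w$. If $j$ succeeds, **insert** $j$ and **release** $i=i^w$: replace $B^w$ by $B^w+j-i$, set $v_j^w=X_j$ and $v_i^w=\tilde\kappa_i$, and mark both channels at height $y$.

Until Section 4.6 we assume that all estimates meet their stated accuracy. The **transcript** consists of everything the process samples or observes. It is independent of $X_I$ and $\tilde\kappa$. Given the transcript, the stuck channels still have their independent prior distributions.

> **Policy EXCHANGE**
>
> Choose $w\in\{1,2,3\}$ uniformly. Run the process, making the probes for copy $w$ and simulating the other probes by independent samples. Then run COMMIT on the channels released in copy $w$ together with the non-ghost members of $B^w$. The latter form the set $T$, and an inserted channel has its known reward.

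**Definition 4.2.** The **class** $R_i$ of $i\in I$ consists of the stuck channels whose three partners all equal $i$. Other stuck channels are **ambiguous**. Call $i$ **covered** if some member of $R_i$ succeeds, and let $q_i$ be the probability of this event given the transcript. The set $T^*$ is $\{i\in I:q_i\le1/2\}$, computed from a fully simulated run.

**Lemma 4.6.** *Step 2 is well defined. Each member of the circuit other than $j$ has $v^w$-value at least $y/\rho^2$. Each partner $i$ is an unmarked regular member of $I$, with $y/\rho\le\mu_i<\rho y$. Moreover, $\theta_j(v^w)<\rho y$ for every value of $\tilde\kappa$.*

*Proof.* Let $\Pi=\operatorname{span}\{e:\omega_e\ge y\}$. It contains $j$ and all channels examined earlier. Initially $B^w\cap\Pi=\{e\in B_0:\omega_e\ge y\}$ is a basis of $\Pi$. By induction, each earlier exchange took place inside $\Pi$ and kept $B^w\cap\Pi$ a basis of $\Pi$.

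So the circuit exists. Apart from $j$, it consists of inserted channels and members of $B_0$ with $\omega_e\ge y$. All of these have value at least $y/\rho^2$. Those that are in $R$, irregular or marked lie in $Z(y)$. Since $j\notin\operatorname{span}D$, some other member of the circuit is outside $\operatorname{span}D$, and any such member has the stated properties.

Finally, every $e$ with $v^w_e\ge\rho y$ lies in $D$, which does not span $j$. □

Let $A$ be the set of all inserted channels, and let $Z_0=B_0\cap R$.

**Lemma 4.7.** *On a critical instance, $\mathbb E\,\omega(Z_0)=O(\epsilon^3)$, and* EXCHANGE *gains at least*

$$1-2\epsilon^3+\frac\epsilon3\,\mathbb E\sum_{j\in A}y_j.$$

*Proof.* Maximality of $B_0$ gives $\omega(Z_0)\ge\rho\,\mu(I\setminus B_0)$. Independence of $B_0$ gives

$$\omega(Z_0)-\mu(I\setminus B_0)\le f(\mu_I,\kappa'_R)-1.$$

By Lemma 4.5(a), $\mathbb E\mu(I\setminus B_0)\le2\epsilon^3$ and $\mathbb E\omega(Z_0)=O(\epsilon^3)$.

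Consider an exchange of $j$ for $i$ in copy $w$. Let $u$ be the old vector $v^w$ with coordinate $i$ set to zero, and put $\theta=\theta_j(u)<\rho y$. The circuit shows that

$$\theta_i(u)\ge\min(\theta,y/\rho^2)\ge\theta-3\epsilon y.$$

By (2), $f(v^w)$ before the exchange is at most $f(u)+(1+4\epsilon)y-\theta$. Afterwards it is at least $f(u)+X_j-\theta+(\tilde\kappa_i-H_j^w)^+$.

Let $p>0$ be the probability that $j$ succeeds. Then $\sigma_j>y/\rho^2$, so $X_j>\sigma_j$ implies success. Therefore

$$\mathbb E[X_j;\text{ success}]-c_j=\mathbb E[\kappa_j;\text{ success}]\ge(1-2\epsilon)yp.$$

Net of its cost, the probe thus raises the expectation of $f(v^w)$ by at least $p(g^w-6\epsilon y)\ge\epsilon yp$.

The law of the transcript does not depend on which copy is real. By Lemma 3.1(b), the final call to COMMIT gains at least $\mathbb E_{\tilde\kappa}f(v^w)-v^w(Z_0)$. This quantity starts at $\mu(B_0\cap I)$. Summing the increments and averaging over $w$ proves the lemma. □

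### 4.4 Few Exchanges Force a Partition Structure

Lemma 4.7 gives the first claim of Theorem 4.2. In this subsection and the next, suppose for a contradiction that the instance is critical, that EXCHANGE gains at most $1+\epsilon^3$, and that $G_{\rm Opt}>5/4-\epsilon^2$.

For the analysis, run all three copies on the true rewards. From now on $Z(y)$ refers to the final marks. Put

$$F(y)=Z(y)\cup I(y/(\rho\epsilon)),\qquad \|Z\|=\int_0^\infty|Z(y)|\,dy,\qquad \|F\|=\int_0^\infty|F(y)|\,dy.$$

The sets $Z(y)$ and $F(y)$ shrink as $y$ grows, and $\|Z\|$ is the sum of all heights. Lemmas 4.5(b) and 4.7 give

$$\mathbb E\|Z\|=O(\epsilon^2),\qquad \mathbb E\|F\|\le\mathbb E\|Z\|+\rho\epsilon=O(\epsilon).\tag{5}$$

**Lemma 4.8.** *Let $j$ be stuck with partner $i$, and let $0<y\le y_j$. Then $i\in\operatorname{span}(F(y)+j)$ and $j\in\operatorname{span}(F(y)+i)$. For every $y>0$, the ambiguous channels of level at least $y$ have rank at most $2|F(y)|$.*

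*Proof.* Let $i=i^w$. Since $j$ is stuck and $i$ is regular,

$$g^w<9\epsilon y_j<\mu_i/4\le t_i(\mu_i/\epsilon).$$

So for some outcome, $H_j^w>\mu_i/\epsilon\ge y_j/(\rho\epsilon)$. Hence $i\in\operatorname{span}(F'+j)$, where $F'$ is $F(y_j)$ formed with the marks present when $j$ was examined. Since $F'\subseteq D$ does not span $i$, the exchange axiom gives $j\in\operatorname{span}(F'+i)$. As $F'\subseteq F(y)$, the first claim follows.

Now contract $F(y)$, regarding its members as loops. Let $I'$ consist of the members of $I$ that become loops or parallel to another member of $I$. By the first claim, $I'\cup F(y)$ spans the ambiguous channels in question. The contracted rank $r$ of $I'$ satisfies $2r\le|I'|\le r+|F(y)|$, the second inequality because $I'$ is independent. So $\operatorname{rk}(I'\cup F(y))\le2|F(y)|$. □

Let $B^*$ be an independent subset of $\{j\in R:\kappa_j>0\}$ of maximum $\kappa$-weight. By (1), we may replace $\kappa_R$ by $\kappa_{B^*}$ inside $f$, whatever the entries on $I$. Let $R^*$ consist of the class members $j$ that succeed and satisfy $\kappa_j\le y_j$.

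**Lemma 4.9.** $\mathbb Ef(\kappa_R)\ge1/2-O(\epsilon^2)$, *and* $\mathbb E\,\kappa(B^*\setminus R^*)=O(\epsilon)$.

*Proof.* Lemmas 3.1, 4.3(a) and 4.5(b) give

$$G_{\rm Opt}\le\mathbb Ef(a_I,\kappa_R)+\sum_{i\in I}(\mu_i-a_i)\le\mathbb Ef(\mu_I/2,\kappa_R)+\tfrac12+O(\epsilon^2).$$

Thus $\mathbb Ef(\mu_I,2\kappa_R)\ge3/2-O(\epsilon^2)$.

Call $j\in B^*$ *weak* if $j\in\operatorname{span}(Z(\kappa_j)\cup I(\rho\kappa_j))$. Put $u_j=\rho\kappa_j$ for weak $j$, and $u_j=\kappa_j$ otherwise. A weak $j$ with $u_j\ge y$ is spanned by $Z(y/\rho)\cup I(y)$. So, at level $y$, the rank for $(\mu_I,2\kappa_{B^*})$ exceeds the rank for $(\mu_I,\kappa_{B^*})$ by at most

$$|Z(y/\rho)|+|\{j\in B^*:u_j<y\le2\kappa_j\}|.$$

Integration gives

$$f(\mu_I,2\kappa_R)\le f(\mu_I,\kappa_R)+\rho\|Z\|+f(\kappa_R)-\epsilon\sum_{j\text{ weak}}\kappa_j.$$

Take expectations and use (5) and Lemma 4.5(a),(c). This proves the first claim. It also shows that the weak channels have expected total weight $O(\epsilon)$.

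Next consider the channels with $\kappa_j>y_j$. The threshold $\theta_j(\omega)\le y_j$ is independent of both $\kappa_j$ and $\kappa'_j$. Therefore

$$\sum_{j\in R}\mathbb E[\kappa_j;\ \kappa_j>y_j]\le\sum_{j\in R}\mathbb E[\kappa'_j;\ \kappa'_j>\theta_j(\omega)]\le\mathbb E\omega(Z_0)=O(\epsilon^3).$$

Finally, let $j\in B^*$ have $\kappa_j\le y_j$. If $j$ is marked, or was skipped because $j\in\operatorname{span}D$, then it is weak. If $j$ does not succeed, it is also weak: it is spanned by $\{e\in B_0:\omega_e\ge y_j\}\subseteq Z(y_j)\cup I(y_j/\rho)$, and $y_j/\rho\ge\rho\kappa_j$.

In the remaining case $j$ is stuck and succeeds, so it is ambiguous or lies in $R^*$. By Lemma 4.8 and (1), the ambiguous ones have total weight at most $2\|F\|$. □

For $T\subseteq I$, let $V(T)$ be the sum of $\mu_i$ over those $i\in I$ that are in $T$ or are covered.

**Lemma 4.10.** *For every outcome and every $T\subseteq I$,*

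$$\rho^{-3}V(T)-\|F\|\ \le\ f(\mu_T,\kappa_R)\ \le\ \rho V(T)+\|F\|+\kappa(B^*\setminus R^*).$$

*Furthermore, $\mathbb E\sum_{i\in I}\mu_i(q_i-1/2)^+=O(\epsilon)$.*

*Proof.* Fix $y>0$. If $\mu_i\ge\rho^3y$ and $j\in R_i$ succeeds, then $y_j>\rho^2y$ and $\kappa_j>y$. By Lemma 4.8, $F(y)+j$ spans $i$. So $F(y)$ and the entries of $(\mu_T,\kappa_R)$ that are at least $y$ together span every $i\in I(\rho^3y)$ counted in $V(T)$. Integration gives the lower bound.

Conversely, suppose $j\in R^*\cap R_i$ and $\kappa_j\ge y$. Then $i$ is covered, $y\le y_j\le\rho\mu_i$, and $F(y)+i$ spans $j$. Hence $f(\mu_T,\kappa_{R^*})\le\rho V(T)+\|F\|$, which gives the upper bound.

The lower bound holds equally for a simulated transcript. Combine it with Lemma 4.4, for $L=I\setminus T^*$ and $\Lambda=\epsilon^{-2}$, and with Lemma 4.5(b). This shows that COMMIT$(T^*)$ gains at least

$$\mathbb E\Big[\mu(T^*)+\sum_{i\in I\setminus T^*}(q_i+\tfrac12)\mu_i\Big]-O(\epsilon)=1+\mathbb E\sum_{i\in I}\mu_i(q_i-\tfrac12)^+-O(\epsilon).$$

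This gain is at most $C\le1+2\epsilon^4$. □

### 4.5 Proof of the Exchange Theorem

Run OPT on the same rewards as the process. Call $i\in I\cap P$ **late** if OPT probes a successful member of $R_i$ before it probes $i$, and **early** otherwise. Given the transcript, put

$$\beta_i=\Pr[i\text{ late}],\quad \gamma_i=\Pr[i\text{ early and covered}],\quad \zeta_i=\Pr[i\text{ early and not covered}].$$

At an early probe of $i$, the members of $R_i$ seen so far have failed and the others have their prior distributions. So $\gamma_i\le q_i(\gamma_i+\zeta_i)$. Also, a late channel is covered. Therefore

$$\beta_i+\gamma_i\le q_i,\qquad \gamma_i-\zeta_i\le(2q_i-1)^+.\tag{6}$$

We prove two upper bounds on $G_{\rm Opt}$. The first charges OPT for giving up a backup that has no replacement. The second shows that late probes earn almost nothing.

**Lemma 4.11.** $G_{\rm Opt}\le1+\frac12\mathbb E\sum_{i\in I}\mu_i(\beta_i+\gamma_i-\zeta_i)+\ell(J)+O(\epsilon)$.

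*Proof.* By Lemma 3.1(a) and diminishing returns,

$$\begin{aligned}G_{\rm Opt}&\le\mathbb Ef(\mu_{I\setminus P},W_R)+\mathbb Es(I\cap P)\\&\le\mathbb Ef(\mu_{I\setminus P},\kappa_R)+\mathbb E[f(W_R)-f(\kappa_R)]+\mathbb Es(I\cap P).\end{aligned}$$

By (5) and Lemmas 4.9 and 4.10, the first term is at most $1-\mathbb E\sum_i\mu_i\zeta_i+O(\epsilon)$. By Lemmas 4.5(c) and 4.9, the second is at most $\ell(J)+O(\epsilon^2)$. By Lemma 4.5(b), the third is at most $\frac12\mathbb E\sum_i\mu_i(\beta_i+\gamma_i+\zeta_i)+O(\epsilon^2)$. □

**Lemma 4.12.** $G_{\rm Opt}\le1+\frac12\mathbb E\sum_{i\in I}\mu_i(\gamma_i+\zeta_i)+O(\epsilon)$.

*Proof.* **Step 1: Charging each probe.** Start with the vector $z=\mu_I$. When OPT probes $e$, record $\Theta_e=\max(z_e,\theta_e(z))$ and raise $z_e$ to $\max(z_e,X_e)$. This raises $f(z)$ by $(X_e-\Theta_e)^+$. Net of $c_e$, the expected increase is at most $\mathbb E(\kappa_e-\Theta_e)^+$. When OPT stops, raise each unprobed $j\in R$ to $\kappa_j$ in turn, recording $\Theta_j$ in the same way.

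The expected reward of OPT is at most the final value of $\mathbb Ef(z)$. Indeed, a backup $j\in R$ may be credited with $W_j$, and raising such entries from $\kappa_j$ to $W_j$ does not change $f$, by Lemma 4.3(a).

Compare this sequence with the one that raises only the entries of $R$, in the same order, to $\kappa_j$. By diminishing returns, $\sum_{j\in R}(\kappa_j-\Theta_j)^+\le f(\mu_I,\kappa_R)-1$. Thus

$$G_{\rm Opt}\le1+2\epsilon^4+\mathbb E\sum_{i\in I\cap P}(\kappa_i-\Theta_i)^+.$$

The event that $i$ is early is independent of $X_i$. So the early channels contribute at most $\mathbb E\sum_is_i(\gamma_i+\zeta_i)$. By Lemma 4.5(b), it remains to show that the late channels contribute $O(\epsilon)$.

**Step 2: Rewards above the tested threshold.** For late $i$, let $j(i)$ be the first successful member of $R_i$ that OPT probes. Put $H_j=\min_wH_j^w$. Then

$$(\kappa_i-\Theta_i)^+\le(\kappa_i-H_{j(i)})^++\big(\min(\kappa_i,H_{j(i)})-\Theta_i\big)^+.\tag{7}$$

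Condition on the transcript. Averaging over $X_i$ replaces the first term by $t_i(H_{j(i)})$. Each $j\in R_i$ is stuck, so

$$\mathbb E[t_i(H_j)\mid j\text{ succeeds}]\le g^1+g^2+g^3\le27\epsilon\rho\mu_i.$$

The event that OPT probes $j$ without having seen a success in $R_i$ is independent of $(X_j,\tilde\kappa)$. At most one $j$ is the first success seen. Summing over $j$ and $i$, the first terms of (7) contribute at most $27\epsilon\rho$.

**Step 3: Comparing the three copies.** The second terms of (7) sum to $\int_0^\infty|L(y)|\,dy$, where

$$L(y)=\{i\text{ late}:\ \Theta_i<y\le\min(\kappa_i,H_{j(i)})\}.$$

Put $\Phi(y)=Z(y/\rho)\cup\{i\text{ released in some copy}:\tilde\kappa_i\ge y\}$. We claim that

$$|L(y)|\le3|\Phi(y)|.\tag{8}$$

Fix $y$, and write $L=L(y)$, $\Phi=\Phi(y)$ and $r(U)=\operatorname{rk}(U\cup I(y))-|I(y)|$. Let $A^w$ consist of the channels of level below $y/\rho$ inserted in copy $w$, and let $A'=A^1\cup A^2\cup A^3$. When $j\in A'$ was examined, $D$ contained $I(y)$ and all earlier members of $A'$, yet did not span $j$. Hence $r(A')=|A'|$.

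Let $Q=L\cup\{j(i):i\in L,\ X_{j(i)}\ge y\}$. Then $|Q|\le2|L|$, and every member of $Q$ is probed by OPT and has reward at least $y$. Order $Q$ as OPT probes it. Each $i\in L$ has two properties.

- Since $\Theta_i<y$, it is not spanned by $I(y)$ and its predecessors in $Q$.
- For each $w$, it is spanned by these channels together with $A^w\cup\Phi$. This is because $H^w_{j(i)}\ge y$, and at all times every $e$ with $v^w_e\ge y$ lies in $I(y)\cup A^w\cup\Phi$.

Add the members of $Q$ in order, once to the empty set and once to $A^w\cup\Phi$. No increment of $r$ is larger in the second sequence, and each $i\in L$ has increments 1 and 0 respectively. So $r(Q\cup A^w\cup\Phi)-r(A^w\cup\Phi)\le r(Q)-|L|$, and therefore

$$r(Q\cup A^w)-r(Q)\le|A^w|+|\Phi|-|L|.$$

Summing over the three copies and using submodularity,

$$|A'|\le r(Q\cup A')\le r(Q)+|A'|+3|\Phi|-3|L|.$$

Since $r(Q)\le2|L|$, this proves (8).

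For a released channel, $s_i\le\mu_i$, and $\mu_i$ is at most $\rho$ times its height. As $\tilde\kappa$ is independent of the transcript, $\mathbb E\int|\Phi(y)|\,dy\le2\rho\,\mathbb E\|Z\|=O(\epsilon^2)$. This completes the proof. □

*Proof of Theorem 4.2.* Add $2/3$ of the bound in Lemma 4.11 to $1/3$ of the bound in Lemma 4.12. By (6), the coefficient of $\mu_i$ is

$$\frac{\beta_i+\gamma_i}3+\frac{\gamma_i-\zeta_i}6\le\frac16+\frac23\Big(q_i-\frac12\Big)^+.$$

Lemmas 4.10 and 4.5(d) now give

$$G_{\rm Opt}\le1+\frac16+\frac23\Big(\frac18-\frac1{1040}\Big)+O(\epsilon)=\frac54-\frac1{1560}+O(\epsilon).$$

For small $\epsilon$, this contradicts $G_{\rm Opt}>5/4-\epsilon^2$. □

### 4.6 Algorithm Summary

> 1. Estimate the gains of the six committed policies to within $\epsilon^5C$.
> 2. If the largest estimate is at least $4(1+\epsilon^4)\ell(I)$, run the corresponding policy. Otherwise run EXCHANGE.

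*Proof of Theorem 4.1.* First suppose that all estimates are accurate. If a committed policy is run, it gains at least $(1-2\epsilon^5)C$. By (3), $G_{\rm Opt}\le(5/4-\epsilon^4/4+O(\epsilon^5))C$. The ratio is therefore at least $4/5+4\epsilon^4/25-O(\epsilon^5)$.

Otherwise the instance is critical, and $G_{\rm Opt}\le5/4+2\epsilon^4$. By Theorem 4.2, the ratio is at least

$$\min\Big\{\frac{1+\epsilon^3}{5/4+2\epsilon^4},\ \frac{1-2\epsilon^3}{5/4-\epsilon^2}\Big\}\ge\frac45+\epsilon^4.$$

It remains to compute the estimates. Each $g^w$ is the mean of an efficiently sampled variable in $[0,\rho y]$.

For a committed policy, sample $T$, reveal the entries of $(\mu_T,\kappa_{N\setminus T})$ one by one, and add up the conditional expected increments of $f$ given by (2). This sum is an unbiased estimate of the gain. Its terms lie in $[0,G_{\rm Opt}]$, because $\max(\mu_i,s_i)\le G_{\rm Opt}$. Also $G_{\rm Opt}\le5C/4$ by (3).

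By Hoeffding's inequality, $\operatorname{poly}(n,\log(1/\eta))$ samples make every estimate accurate with probability at least $1-\eta$. Outside the failure event, the algorithm agrees with the idealized one analyzed above, in which an inaccurate estimate is replaced by the exact value.

Realized gains are bounded in absolute value by $\sum_i(\max|X_i|+c_i)$. So a value of $\log(1/\eta)$ polynomial in the input size limits the effect of failures to $\epsilon^5\le\epsilon^5G_{\rm Opt}$. The theorem follows with $\delta=\epsilon^4/10$. □

## 5 The Unsaturated Sender Problem

### 5.1 Roadmap and Main Results

**Theorem 5.1.** *For every $\eta>0$ there is a stable policy with gain at least $\alpha G_U-\eta$, where*

*(a) $\alpha=4/5+\delta$ for every matroid;*

*(b) $\alpha=1-\epsilon$, for any fixed $\epsilon\in(0,1)$, if the independent sets are those of size at most $k$.*

*The time per slot is polynomial in the input size and $\log(1/\eta)$.*

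Part (b) with $k=1$ replaces the factor $2/3$ in [9, Theorem 7.6] by $1-\epsilon$.

As in [9], we charge a price $x\ge0$ per transmission. Let $G_{\rm Opt}(x)$ be the saturated optimum for the rewards $X_i-x$. Transmissions cannot outpace arrivals, so

$$G_U\le G_{\rm Opt}(x)+\lambda x.\tag{9}$$

**Lemma 5.2.** *Let $0\le\alpha\le1$. Suppose that for each $x\in[0,1)$ we have a one-slot policy whose gain $g$ and expected number of transmissions $d$ satisfy*

$$g-x(d-\lambda)\ge\alpha G_U.\tag{10}$$

*Then for every $\eta>0$, a stable policy making at most one call to these policies per slot gains at least $\alpha G_U-\eta$.*

### 5.2 Proof of Lemma 5.2

Let $Q_t$, $A_t$ and $D_t$ be the queue length, arrivals and transmissions in slot $t$. For a large integer $V$, set

$$x(q)=\min\{1,(1-(q-k)/V)^+\},\qquad x_t=x(Q_t).$$

If $x_t=1$, stay idle. This satisfies (10), since $G_U\le\lambda$. Otherwise more than $k$ packets are waiting, and we run the policy for price $x_t$. If $x_t=0$, we also extend the selected set to a basis. This preserves (10), because rewards are nonnegative.

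Let $\xi_t$ be the state of the arrival chain. Since the chain is finite and irreducible, there is a function $\psi$ with $A_t-\lambda=\psi(\xi_t)-\mathbb E[\psi(\xi_{t+1})\mid\xi_t]$.

The process $Y_t=Q_t+\psi(\xi_t)$ has bounded increments, and its drift is $\lambda-k<0$ whenever $Q_t\ge k+V$. For small $\tau>0$, it follows that $\mathbb Ee^{\tau Y_{t+1}}\le\nu\,\mathbb Ee^{\tau Y_t}+\nu'$ with constants $\nu<1$ and $\nu'$. This proves stability.

By (10), the expected gain over $T$ slots is at least $\alpha G_UT+\mathbb E\sum_tx_t(D_t-\lambda)$. The function $\Psi(q)=\int_q^\infty x(u)\,du$ is nonnegative, and its derivative is $1/V$-Lipschitz. Hence

$$\Psi(Q_{t+1})-\Psi(Q_t)\le x_t(D_t-A_t)+O(1/V),$$

and so $\sum_tx_t(D_t-A_t)\ge-\Psi(0)-O(T/V)$. Also $|x_{t+1}-x_t|=O(1/V)$, so summation by parts gives

$$\mathbb E\sum_tx_t(A_t-\lambda)=\mathbb E\sum_tx_t\big(\psi(\xi_t)-\psi(\xi_{t+1})\big)=O(1+T/V).$$

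The hidden constants here depend only on $k$ and the arrival chain, and have polynomial bit length. The long-run gain is at least $\alpha G_U-O(1/V)$, and we choose $V$ accordingly. □

### 5.3 Proof of Theorem 5.1

For (a), apply Theorem 4.1 to the rewards $X_i-x$. Then $g-xd\ge\alpha G_{\rm Opt}(x)$, and (9) gives (10).

For (b), we use [2, Theorem 1.1]: for nonnegative rewards, every $k$ and any fixed accuracy, a policy within that accuracy of the saturated optimum with at most $k$ selections can be computed in polynomial time. For $k=1$ this is due to [1, 8].

**Case 1: $\lambda>\epsilon k$.** Add $k$ free channels with constant reward $x$. The new instance has optimum $G_{\rm Opt}(x)+kx$. Apply the scheme with accuracy $\epsilon^2$, and omit the added channels from the selection. Then

$$g-x(d-\lambda)\ge(1-\epsilon^2)G_{\rm Opt}(x)+(\lambda-\epsilon^2k)x\ge(1-\epsilon)G_U.$$

**Case 2: $\lambda\le\epsilon k$.** We use an ex ante relaxation, as in [4, 5]. For each channel choose a distribution over the following rules: ignore it; use it as a backup; or probe it and transmit if its reward is at least a given support value. Maximizing the total gain subject to at most $\lambda$ expected transmissions is a linear program of polynomial size. By duality, its value is

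$$\min_{x\ge0}\Big[\lambda x+\sum_i\max\{0,\ \mu_i-x,\ \mathbb E(X_i-x)^+-c_i\}\Big].$$

The $i$th summand is $\mathbb EW_i$ for the reward $X_i-x$. By Lemma 3.1(a) and (9), the value is at least $G_U$.

In an optimal solution each channel has nonnegative expected gain, since it could otherwise be ignored. Apply the rules independently in a fixed order, and stop after $k$ transmissions. By Markov's inequality, each channel is reached with probability at least $1-\lambda/k\ge1-\epsilon$, independently of its own rule and reward. Thus $g\ge(1-\epsilon)G_U$ and $d\le\lambda$, which gives (10) for every $x$.

In all cases Lemma 5.2 completes the proof. □

## 6 Conclusions

The factor 4/5 limits committed policies, and it limits any analysis against the Whittle bound. Efficient adaptive policies nevertheless exceed it on every matroid, for both saturated and unsaturated senders. Our margin is small, and we have not determined the best factor attainable in polynomial time on general matroids.

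## References

[1] H. Beyhaghi and L. Cai. Pandora's problem with nonobligatory inspection: optimal structure and a PTAS. STOC, 2023. arXiv:2212.01524.

[2] H. Beyhaghi, T. Han and A. Luqman. Multi-selection Pandora's problem with nonobligatory inspection: a PTAS and a structural separation. arXiv:2612.07825, 2026.

[3] H. Beyhaghi and R. Kleinberg. Pandora's problem with nonobligatory inspection. EC, 2019. arXiv:1905.01428.

[4] R. Bowers, E. Lindgren and B. Waggoner. Prophet inequalities for bandits, cabinets, and DAGs. Preprint, 2025.

[5] S. Chawla, D. Christou and T. Dang. Commitment gap via correlation gap. arXiv:2508.20246, 2025.

[6] S. Chawla, D. Christou, A. Harlev and Z. Scully. Combinatorial selection with costly information. SODA, 2026. arXiv:2412.03860.

[7] L. Doval. Whether or not to open Pandora's box. *Journal of Economic Theory* 175, 2018.

[8] H. Fu, J. Li and D. Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. STOC, 2023. arXiv:2207.09545.

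[9] S. Guha, K. Munagala and S. Sarkar. Information acquisition and exploitation in multichannel wireless networks. arXiv:0804.1724, 2008.

[10] R. Kleinberg, B. Waggoner and E. G. Weyl. Descending price optimally coordinates search. EC, 2016.

[11] R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. STOC, 2012.

[12] M. J. Neely. *Stochastic Network Optimization with Application to Communication and Queueing Systems.* Morgan & Claypool, 2010.

[13] Z. Scully and L. Doval. Local hedging approximately solves Pandora's box problems with nonobligatory inspection. arXiv:2410.19011, 2024.

[14] S. Singla. The price of information in combinatorial optimization. SODA, 2018.

[15] M. L. Weitzman. Optimal search for the best alternative. *Econometrica* 47, 1979.

[16] P. Whittle. Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society B* 42, 1980.
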